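\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\frob}{\operatorname{Frob}_q}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
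\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\MB}[1]{\mcM_B^{\mcC}(#1)}
\newcommand{\git}{/\!\!/}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\title{Counting stringy points with determinant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of L. de Amorin and M. Mereb for the stringy E-polynomials of parabolic type A character varieties with generic semisimple monodromy, in every rank and genus and with discrete torsion. Betti Topological Mirror Symmetry and its isotypic refinement follow. We show that each isotypic part of each twisted sector is determined by one integer, the order of the group generated by the sector and the character. The proof counts solutions in a general linear group, weighted by characters of their determinants, and uses no Clifford theory.
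\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hitchin systems for $\SL_n$ and $\PGL_n$ are generically fibred in dual abelian varieties. This led T. Hausel and M. Thaddeus \cite{HT} to predict that the two moduli spaces of Higgs bundles have the same stringy Hodge numbers. Their Topological Mirror Symmetry conjecture is now a theorem of M. Groechenig, D. Wyss, and P. Ziegler \cite{GWZ}, and D. Maulik and J. Shen \cite{MS} have given a sheaf-theoretic proof. Its Betti version \cite{Hau05} concerns character varieties; the rank two case is worked out in \cite[Section 4.3]{Hau11}. For one puncture with generic monodromy, L. de Amorin and M. Mereb \cite{AM} proved it in all ranks by computing both sides. The purpose of this paper is to give a simpler proof of their formula.

Fix integers $n,g\geq1$. A matrix in $\SL_n$, or its conjugacy class, is called \emph{generic} if its eigenvalues are distinct and no non-empty proper subset of them has product one. For a generic class $\mcC\subset\SL_n(\C)$, put
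\[\mcM=\MB{\SL_n}=\{(x,z)\in\SL_n(\C)^{2g}\times\mcC:[x_1,x_2]\cdots[x_{2g-1},x_{2g}]z=1\}\git\SL_n(\C),\]
where $[x,y]=xyx^{-1}y^{-1}$. Let $F_d$ be the group of $d$-th roots of unity. If $d\mid n$, then $F_d^{2g}$ acts on $\mcM$ by rescaling the $x_j$, and $\MB{\SL_n/F_d}$ denotes the orbifold $[\mcM/F_d^{2g}]$. Discrete torsions and stringy E-polynomials are recalled in Section \ref{sec:E}.

\begin{thm}[de Amorin--Mereb {\cite[Theorem 1.1]{AM}}]\label{main}
Let $\mcC$ be generic, let $d\mid n$, and let $\mcD$ be an $F_d$-discrete torsion of order $d/r$. Then
\[E_{st}^{\mcD}(\MB{\SL_n/F_d};u,v)=\sum_{\tau}\frac{\left((-1)^n(uv)^{\frac{n^2}{2}}\mcH_{\tau'}(uv)\right)^{2g-1}}{(uv-1)^{2g+n-2}}\sum_{s\mid n}s^{2g}C_{s,\tau}\Phi_g(n,d,s,r),\]
the first sum being over the multi-partition types of size $n$.
\end{thm}

Let us define the terms. A \emph{type} $\tau$ assigns a multiplicity $m_\lambda\geq0$ to each non-empty partition $\lambda$, and its size is $\sum m_\lambda|\lambda|$. Write $\lambda'$ for the conjugate partition and $h(\square)$ for the hook length of a box. Set
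\[h_\lambda=\prod_{\square\in\lambda}h(\square),\qquad
\mcH_\lambda(q)=q^{-\frac12\sum_i(\lambda_i')^2}\prod_{\square\in\lambda}(1-q^{h(\square)}),\qquad
\mcH_{\tau'}=\prod_\lambda\mcH_{\lambda'}^{m_\lambda}.\]
Take a variable $y_\lambda$ for each non-empty partition, and put $y_\emptyset=1$ and $y^\tau=\prod y_\lambda^{m_\lambda}$. For $s\geq1$ and $\tau$ of size $n$, define $\check C_{s,\tau}\in\Q$ by
\begin{equation}\label{eq:C}
\sum_\tau\check C_{s,\tau}\,y^\tau=\frac{n!}{s}\,[t^n]\log Z_s(t),\qquad
Z_s(t)=\sum_{\lambda}\left(\frac{y_\lambda t^{|\lambda|}}{h_\lambda}\right)^{s},
\end{equation}
where $\lambda$ runs over all partitions and $[t^n]$ extracts a coefficient. These numbers vanish unless $s\mid n$. By M\"obius inversion there are unique numbers $C_{s,\tau}$, for $s\mid n$, such that
\begin{equation}\label{eq:moebius}
\check C_{j,\tau}=\sum_{j\mid s\mid n}C_{s,\tau}\qquad\text{for all }j\geq1.
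\end{equation}
They are the constants of \cite{AM}; see Remark \ref{rmk:constants}. Lastly, with $\Delta=\gcd(s,\frac ns,d,\frac nd,r)$,
\begin{equation}\label{eq:Phi}
\Phi_g(n,d,s,r)=\prod_{p\mid n\text{ prime}}\frac{(p-p^{1-2g})p^{v_p(\Delta)}+p^{1-2g}-1}{p-1}.
\end{equation}
Mirror symmetry can be read off from the shape of $\Delta$.

\begin{coro}[{\cite[Corollary 1.2]{AM}}]\label{mirror}
Let $\hat\mcD$ be an $F_d$-discrete torsion and $\check\mcD$ an $F_{n/d}$-discrete torsion. If their images in the common quotient $F_{\gcd(d,n/d)}$ of $F_d$ and $F_{n/d}$ have equal orders, then
\[E_{st}^{\hat\mcD}(\MB{\SL_n/F_d};u,v)=E_{st}^{\check\mcD}(\MB{\SL_n/F_{n/d}};u,v).\]
\end{coro}

We also recover the refinement which matches isotypic parts on one side with twisted sectors on the other. Here $\mcM^a$ is the fixed locus of $a$, $F(a)$ is its Fermionic shift, and $\mcL_{\mcD,a}$ is the local system defined by $\mcD$.

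\begin{thm}[{\cite[Theorem 1.3]{AM}}]\label{isotypic}
Let $\mcD$ be an $F_n$-discrete torsion and let $d\mid n$. If a character $\xi$ of $F_n^{2g}/F_d^{2g}\simeq F_{n/d}^{2g}$ and an element $a\in F_{n/d}^{2g}$ have equal orders, then
\[E_{st}^{\mcD}(\MB{\SL_n/F_d};u,v)_\xi=E(\mcM^a/F_{n/d}^{2g},\mcL_{\mcD,a};u,v)(uv)^{F(a)}.\]
\end{thm}

All three results follow from one statement, in which neither $d$ nor $\mcD$ appears. Use $\omega=\exp(2\pi i/n)$ to identify $\Gamma=F_n^{2g}$ with $(\Z/n\Z)^{2g}$. The characters of $\Gamma$ are
\[\kappa_c(b)=\omega^{c\wedge b},\qquad c\wedge b=\sum_{i=1}^g(c_{2i-1}b_{2i}-c_{2i}b_{2i-1}),\qquad c\in\Gamma.\]
For $s\geq1$, put
\[P_s(q)=\sum_\tau\check C_{s,\tau}W_\tau(q),\qquad
W_\tau(q)=\frac{\left((-1)^nq^{\frac{n^2}{2}}\mcH_{\tau'}(q)\right)^{2g-1}}{(q-1)^{2g+n-2}}.\]

\begin{thm}\label{key}
Let $a,c\in\Gamma$, and let $\langle a,c\rangle$ be the subgroup they generate. Then the $\kappa_c$-isotypic E-polynomial of $\mcM^a$ is given by
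\[E(\mcM^a;u,v)_{\kappa_c}\,(uv)^{F(a)}=P_{|\langle a,c\rangle|}(uv).\]
\end{thm}

Like \cite{AM}, we follow the arithmetic method of T. Hausel and F. Rodriguez-Villegas \cite{HRV}, which Mereb adapted to $\SL_n$ in \cite{Mer}. The proof in \cite{AM} counts the points of $\mcM^a$ fixed by $b\frob$, for one $b\in\Gamma$ at a time. For this it develops a Frobenius formula for Clifford extensions, and determines the invariant characters, ramification indices and bilinear forms for certain groups built from wreath products. The Fourier transform in $b$ is taken at the end, through a case analysis of divisor sums.

Theorem \ref{key} carries the same information as those counts, but we take the Fourier transform first. This turns the problem into a count of solutions in $\GL_n(\F_q)$, weighted by characters of the determinants. If $a$ has order $A$, a mapping class moves it to the first coordinate, and the equation then reduces to one in $\GL_{n/A}(\F_q)$. The weights only select the irreducible characters that they fix (Lemma \ref{handle}). A logarithm evaluates the resulting sum (Proposition \ref{log}), and replaces both the M\"obius inversion over subgroups and the rescaling bijection of \cite[Section 5]{AM}. What remains is a count of pairs $(a,c)$. No result of \cite{AM} is used.

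Several of these ideas have earlier sources. The reduction to rank $n/A$ is a matrix form of the description of fixed loci by cyclic covers, due to M. S. Narasimhan and S. Ramanan \cite{NR} and used in \cite[Section 7]{HT}. Our Lemma \ref{fixed} is the decomposition of \cite[Section 5.1]{AM}, with the same proof. Comparing $\SL_n$ with $\GL_n$ by extracting roots of determinants is standard, and logarithms arise from genericity in \cite{HRV}, \cite{HLRV} and \cite{Mer}. Lemma \ref{handle} is a variant of Frobenius' computation; a related one, with a handle twisted by an automorphism, is in \cite[Section 2.3]{Shu}. The agreement of the cases $(0,c)$ and $(c,c)$ of Theorem \ref{key} is a Betti analogue of the endoscopic isomorphisms of \cite{MS}. Finally, de Amorin \cite{Amo} has proved a motivic mirror symmetry for all semisimple groups, by extending the cell decomposition of A. Mellit \cite{Mel}. That theorem is much more general, but it is an equality between two sides without discrete torsion, whereas Theorem \ref{main} is a closed formula.

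Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:characters} contains the two character computations. Theorem \ref{key} is proved in Section \ref{sec:points}, and the other three statements are deduced from it in Section \ref{sec:stringy}.

\medskip\noindent\textit{AI disclosure.} This paper was written by Claude, an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Principal series of finite general linear groups}

Let $G=\GL_m(\F_q)$ and let $B\subset G$ be the group of upper triangular matrices. Let $\Theta$ be the cyclic group of characters of $\F_q^\times$. We view its elements as characters of $G$ through the determinant. A \emph{multi-partition} is a map $\Lambda$ from $\Theta$ to the set of partitions. Its size is $\sum_\theta|\Lambda(\theta)|$, and its type records how many times it takes each non-empty value.

\begin{thm}[J. Green {\cite{Gre}}; see also {\cite[Chapter IV]{Mac}} and {\cite{KG}}]\label{green}
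There are distinct irreducible characters $\chi_\Lambda$ of $G$, indexed by the multi-partitions of size $m$, with the following properties.
\begin{enumerate}
\item For $\theta_1,\dots,\theta_m\in\Theta$,
\[\Ind_B^G(\theta_1,\dots,\theta_m)=\sum_\Lambda\Bigl(\prod_\theta\frac{|\Lambda(\theta)|!}{h_{\Lambda(\theta)}}\Bigr)\chi_\Lambda,\]
where $\Lambda$ is subject to $|\Lambda(\theta)|=|\{j:\theta_j=\theta\}|$ for all $\theta$.
\item $|G|/\chi_\Lambda(1)=(-1)^mq^{m^2/2}\prod_\theta\mcH_{\Lambda(\theta)'}(q)$.
\item For $\alpha\in\Theta$, the character $\alpha\chi_\Lambda$ is indexed by $\theta\mapsto\Lambda(\alpha^{-1}\theta)$.
\end{enumerate}
\end{thm}

We need the character values only at a matrix $t=\diag(t_1,\dots,t_m)$ with distinct entries. Let $U$ be the unipotent radical of $B$, and let $V$ afford an irreducible character $\chi$. All elements of $tU$ are conjugate to $t$, so $\chi(t)$ is the trace of $t$ on $V^U$. By Frobenius reciprocity and (1), this trace is zero unless $\chi$ is some $\chi_\Lambda$, and
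\begin{equation}\label{eq:value}
\chi_\Lambda(t)=\sum_{\substack{\{1,\dots,m\}=\bigsqcup_\theta J_\theta\\|J_\theta|=|\Lambda(\theta)|}}\ \prod_\theta\frac{|\Lambda(\theta)|!}{h_{\Lambda(\theta)}}\,\theta\Bigl(\prod_{j\in J_\theta}t_j\Bigr).
\end{equation}

\subsection{Isotypic and stringy E-polynomials}\label{sec:E}

Let a finite abelian group $H$ act on a variety $Y$, and let $\kappa$ be a character of $H$. Over $\C$ and over $\F_q$, respectively, one sets
\[E(Y;u,v)_\kappa=\sum_{i,j,l}(-1)^l\dim\bigl(\gr_F^i\gr^W_{i+j}H^l_c(Y,\C)_\kappa\bigr)u^iv^j,\qquad
\#^\kappa Y=\frac1{|H|}\sum_{b\in H}\ov{\kappa(b)}\,\bigl|Y(\ov\F_q)^{b\frob}\bigr|.\]
We often omit $u,v$. The two invariants are related by the equivariant form of N. Katz's theorem \cite[Appendix]{HRV}.

\begin{thm}[Katz, Groechenig--Wyss--Ziegler]\label{katz}
Let $R\subset\C$ be a finitely generated ring and $\mcY$ an affine $R$-scheme of finite type with an action of $H$. Suppose that $P\in\Q[q]$ satisfies $\#^\kappa\mcY_\phi=P(q)$ for every homomorphism $\phi:R\to\F_q$ to a finite field. Then $E(\mcY_\C)_\kappa=P(uv)$.
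\end{thm}
\begin{proof}
By \cite[Theorem 2.15]{GWZ}, two such schemes with the same $\#^\kappa$ for all $\phi$ have the same $\kappa$-isotypic E-polynomial. The invariants of $H\times\mathbb A^i$ are $q^i$ and $(uv)^i$. Write $NP=P^+-P^-$, where $N$ is a positive integer and $P^\pm$ have non-negative integer coefficients. Let $\mcY^\pm$ be disjoint unions of schemes $H\times\mathbb A^i$ with counts $P^\pm$, and compare $\mcY^{\sqcup N}\sqcup\mcY^-$ with $\mcY^+$.
\end{proof}

Now let $Y$ be smooth over $\C$. If $a\in H$ acts on the tangent space at a fixed point with eigenvalues $\exp(2\pi iw_j)$, $0\leq w_j<1$, its \emph{Fermionic shift} there is $F(a)=\sum w_j$. In our case this will not depend on the point. A \emph{discrete torsion} is a class $\mcD\in H^2(H,\mathrm U(1))$, and it defines characters $\xi_a(b)=\mcD(a,b)/\mcD(b,a)$ of $H$. The local system $\mcL_{\mcD,a}$ is the trivial one on $Y^a$, with the equivariant structure for which $E(Y^a/H,\mcL_{\mcD,a})=E(Y^a)_{\xi_a}$. The stringy E-polynomial (\cite{BD}, \cite{Rua}) is
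\[E_{st}^\mcD([Y/H])=\sum_{a\in H}E(Y^a)_{\xi_a}(uv)^{F(a)}.\]
For a subgroup $H'\subset H$ and a character $\xi$ of $H/H'$, the $\xi$-isotypic contribution is
\[E_{st}^\mcD([Y/H'])_\xi=\sum_{a\in H'}E(Y^a)_{\xi_a\xi}(uv)^{F(a)}.\]
Other sign conventions invert $\kappa$, $\mcD$ or $\xi$. This affects none of our formulas.

For $n=de$, write $\Gamma_d=F_d^{2g}=e\Gamma$. Note that $\kappa_c$ is trivial on $\Gamma_d$ if and only if $c\in\Gamma_e=d\Gamma$. An \emph{$F_d$-discrete torsion} is obtained by placing the same class $\ell\in H^2(F_d^2,\mathrm U(1))\simeq\Z/d\Z$ on each of the $g$ factors of $\Gamma_d=(F_d^2)^g$. Its order is $d/r$ with $r=\gcd(\ell,d)$. Its characters are $\xi_{ea'}(eb')=(\omega^e)^{\ell\,a'\wedge b'}$ for $a',b'\in\Gamma$, that is,
\begin{equation}\label{eq:torsion}
\xi_{ea'}=\kappa_{\ell a'}\big|_{\Gamma_d}.
\end{equation}

\subsection{Parabolic character varieties}\label{sec:varieties}

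Let $k$ be an algebraically closed field with a primitive $n$-th root of unity $\omega$, and let $z=\diag(z_1,\dots,z_n)\in\SL_n(k)$ be generic. Put $\pi(x)=[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$ and
\[\hat X=\{x\in\GL_n(k)^{2g}:\pi(x)z=1\},\qquad X=\hat X\cap\SL_n(k)^{2g}.\]
The diagonal torus $T\subset\PGL_n$ is the centralizer of $z$. So, for $k=\C$ and $z\in\mcC$, we have $\mcM=X\git T$.

Every $x\in\hat X$ is irreducible, because $z$ preserves any $x$-invariant subspace and has determinant one on it. Hence $T$ acts freely on $\hat X$, and all its orbits are closed. Over $\C$, the cokernel of the differential of $\pi:\SL_n^{2g}\to\SL_n$ at $x$ is dual to the centralizer of $x$ in $\mathfrak{sl}_n$ (\cite{Gol}; see also the proof of \cite[Theorem 2.2.5]{HRV}). Thus $\pi$ is a submersion along $X$, and $X\to\mcM$ is a principal $T$-bundle of smooth varieties.

\begin{lema}\label{normal}
It suffices to prove Theorem \ref{key}, and that the Fermionic shift is constant on $\mcM^a$, for elements of the form $a=(a_1,0,\dots,0)$.
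\end{lema}
\begin{proof}
An automorphism $\varphi$ of the free group on $2g$ letters which fixes the word $\pi$ acts on $X$ by substitution. It commutes with $T$, and $\varphi(b\cdot x)=\bar\varphi(b)\cdot\varphi(x)$ for $b\in\Gamma$, where $\bar\varphi$ is the matrix of exponent sums. Every element of $\Sp_{2g}(\Z)$ occurs as $\bar\varphi$, by the surjectivity of the symplectic representation of the mapping class group \cite[Theorem 6.4]{FM}. Such a $\varphi$ is an automorphism of $\mcM$ which carries the pair $(a,\kappa_c)$ to $(\bar\varphi a,\kappa_{\bar\varphi c})$. Finally, any $a$ lifts to a multiple of a primitive vector of $\Z^{2g}$, and $\Sp_{2g}(\Z)$ is transitive on primitive vectors.
\end{proof}

\section{Two character formulas}\label{sec:characters}

In this section $n=Am$ and $G=\GL_m(\F_q)$.

\subsection{Weighted commutators}

For $\alpha,\beta\in\Theta$, consider the central element
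\[\Omega(\alpha,\beta)=\sum_{x,y\in G}\alpha(x)\beta(y)\,[x,y]\in\C[G].\]

\begin{lema}\label{handle}
On an irreducible representation with character $\chi$, the element $\Omega(\alpha,\beta)$ acts by $(|G|/\chi(1))^2$ if $\alpha\chi=\beta\chi=\chi$, and by zero otherwise.
\end{lema}
\begin{proof}
Since $[x,y]=[xy,y]=[x,yx]$, we have $\Omega(\alpha,\beta)=\Omega(\alpha,\alpha\beta)=\Omega(\alpha\beta,\beta)$. These moves preserve the group $\langle\alpha,\beta\rangle$. As $\Theta$ is cyclic, Euclid's algorithm reduces us to the case $\alpha=1$. By Schur's lemma, $\sum_xxyx^{-1}$ acts by the scalar $|G|\chi(y)/\chi(1)$. Hence
\[\chi(\Omega(1,\beta))=\frac{|G|}{\chi(1)}\sum_y\beta(y)\chi(y)\chi(y^{-1})=\frac{|G|^2}{\chi(1)}\langle\beta\chi,\chi\rangle_G.\]
Dividing by $\chi(1)$ gives the result.
\end{proof}

\subsection{Sums over invariant characters}

Let $z=\diag(z_1,\dots,z_n)\in\SL_n(\F_q)$ be generic, and assume that each $z_j$ is an $n$-th power in $\F_q$. For $J\subset\{1,\dots,n\}$, write $z|_J=\diag(z_j)_{j\in J}$ and $z_J=\prod_{j\in J}z_j$. Let $\Pi_A$ be the set of ordered partitions $I=(I_1,\dots,I_A)$ of $\{1,\dots,n\}$ into sets of size $m$.

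\begin{prop}\label{log}
Let $K\subset\Theta$ be a subgroup of order dividing $n$, and put $s=A|K|$. Then
\[\frac1A\sum_{I\in\Pi_A}\sum_\Lambda\ \prod_{\theta\in\Theta}y_{\Lambda(\theta)}^A\prod_{i=1}^A\chi_\Lambda(z|_{I_i})=(q-1)\sum_\tau\check C_{s,\tau}\,y^\tau,\]
where $\Lambda$ runs over the multi-partitions of size $m$ such that $K$ fixes $\chi_\Lambda$.
\end{prop}
\begin{proof}
Adjoin commuting variables $\eps_1,\dots,\eps_n$ with $\eps_j^2=0$. Write $\eps_J=\prod_{j\in J}\eps_j$ and $\eps=\eps_1\cdots\eps_n$. For $\theta\in\Theta$, put $p_\theta=\sum_j\theta(z_j)\eps_j$, so that
\begin{equation}\label{eq:powers}
p_\theta^{\,l}=l!\sum_{|J|=l}\theta(z_J)\eps_J.
\end{equation}
With this notation, \eqref{eq:value} says that
\[\sum_{|J|=m}\chi_\Lambda(z|_J)\,\eps_J=\prod_\theta\frac{p_\theta^{|\Lambda(\theta)|}}{h_{\Lambda(\theta)}}.\]
Raising to the $A$-th power, we see that the left-hand side of the proposition is $\frac1A$ times the coefficient of $\eps$ in
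\[S=\sum_\Lambda\prod_{\theta\in\Theta}\left(\frac{y_{\Lambda(\theta)}\,p_\theta^{|\Lambda(\theta)|}}{h_{\Lambda(\theta)}}\right)^A.\]
By Theorem \ref{green}(3), the condition on $\Lambda$ is that it be constant on the cosets of $K$. We let $\Lambda$ have any size in $S$, since only size $m$ contributes in degree $n$. The $z_j$ are $n$-th powers, so $p_\theta$ also depends only on the coset $\theta K$. Therefore
\[S=\prod_{\theta\in\Theta/K}Z_s(p_\theta)=\exp\sum_{\theta\in\Theta/K}\log Z_s(p_\theta).\]
By genericity, the only non-empty $J$ with $z_J=1$ is $\{1,\dots,n\}$. Hence, for $l\geq1$, \eqref{eq:powers} gives
\[\sum_{\theta\in\Theta/K}p_\theta^{\,l}=\frac1{|K|}\sum_{\theta\in\Theta}p_\theta^{\,l}=
\begin{cases}\dfrac{(q-1)\,n!}{|K|}\,\eps&\text{if }l=n,\\[1ex]0&\text{otherwise.}\end{cases}\]
As $\eps^2=0$, it follows that $S=1+\frac{(q-1)n!}{|K|}\bigl([t^n]\log Z_s(t)\bigr)\eps$. Now use \eqref{eq:C}.
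\end{proof}

\begin{rmk}\label{rmk:constants}
Suppose that $n\mid q-1$, and take $A=1$ and $s\mid n$. The proposition says that $(q-1)\check C_{s,\tau}$ is the sum of $\chi_\Lambda(z)$ over the $\Lambda$ of type $\tau$ whose stabilizer in $\Theta$ has order divisible by $s$. By \eqref{eq:moebius}, $(q-1)C_{s,\tau}$ is the sum over those whose stabilizer has order exactly $s$. This is the definition of $C_{s,\tau}$ in \cite[Section 5.2]{AM}. Expanding the logarithm, we find that $\check C_{s,\tau}=0$ unless $s$ divides every $m_\lambda$, and that in this case
\[\check C_{s,\tau}=\frac{n!}{s}\cdot\frac{(-1)^{l-1}(l-1)!}{\prod_\lambda(m_\lambda/s)!\,h_\lambda^{m_\lambda}},\qquad l=\frac1s\sum_\lambda m_\lambda.\]
\end{rmk}

\section{Stringy points of the twisted sectors}\label{sec:points}

By Lemma \ref{normal}, we may fix $a=(a_1,0,\dots,0)$ throughout this section. It multiplies $x_1$ by $\zeta=\omega^{a_1}$ and leaves the other matrices unchanged. Let $A$ be its order and put $m=n/A$.

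\subsection{Fixed loci}

We work over $k$ as in Section \ref{sec:varieties}. For $I\in\Pi_A$, let $V_i\subset k^n$ be the coordinate subspace given by $I_i$, with $i$ read modulo $A$. Define
\[\hat X_I=\{x\in\hat X:\ x_1V_{i+1}=V_i\text{ and }x_jV_i=V_i\text{ for all }i\text{ and all }j>1\}.\]
Put $X_I=X\cap\hat X_I$, $\hat X_a=\bigcup_I\hat X_I$ and $X_a=\bigcup_IX_I$.

\begin{lema}\label{fixed}
The set $X_a$ consists of the $x\in X$ whose $T$-orbit is fixed by $a$. The sets $\hat X_I$ and $\hat X_{I'}$ are equal if $I'$ is a cyclic shift of $I$, and disjoint otherwise.
\end{lema}
\begin{proof}
Suppose that $w^{-1}xw=a\cdot x$ with $w$ diagonal. Rescale $w$ so that $1$ is an eigenvalue, and put $V_i=\ker(w-\zeta^i)$. Then $x_1V_{i+1}=V_i$, and the other $x_j$ preserve each $V_i$. So the $V_i$ have equal dimensions, and their sum is $k^n$ by irreducibility. Conversely, if $x\in\hat X_I$, then the matrix $w$ acting on $V_i$ by $\zeta^i$ satisfies $w^{-1}xw=a\cdot x$. As $T$ acts freely, $x$ determines $w$ up to a scalar, and hence $I$ up to a cyclic shift.
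\end{proof}

\begin{lema}\label{shift}
At every point of $\mcM^a$, the Fermionic shift is $F(a)=\frac{n^2}{2}(2g-1)\bigl(1-\frac1A\bigr)$. This is half the codimension of $\mcM^a$.
\end{lema}
\begin{proof}
Take $x\in X_I$ and $w$ as above. The map $y\mapsto w(a\cdot y)w^{-1}$ on $\SL_n^{2g}$ fixes $x$, commutes with $T$, and induces $a$ on $\mcM$. The tangent space to $\mcM$ at the class of $x$ is the only cohomology of the complex
\[\operatorname{Lie}T\longrightarrow\mathfrak{sl}_n^{2g}\xrightarrow{\ d\pi\ }\mathfrak{sl}_n.\]
Our map acts trivially on the first term and by $\Ad w$ on each copy of $\mathfrak{sl}_n$. Every $A$-th root of unity other than $1$ is an eigenvalue of $\Ad w$ of multiplicity $n^2/A$. So it has multiplicity $(2g-1)n^2/A$ on the tangent space. Since $\sum_{j=1}^{A-1}j/A=(A-1)/2$, both claims follow.
\end{proof}

\subsection{Counting with determinant weights}\label{sec:count}

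Now let $k=\ov\F_q$ with $n\mid q-1$. Assume that $-1,z_1,\dots,z_n$ are $n$-th powers in $\F_q$. We identify the $n$-th roots of unity in $\F_q$ and in $\C$ by means of $\omega$. Then $\psi(\delta)=\delta^{(q-1)/n}$ is an element of $\Theta$ of order $n$. Fix $c\in\Gamma$ and put
\[\alpha_{2i-1}=\psi^{c_{2i}},\qquad\alpha_{2i}=\psi^{-c_{2i-1}},\qquad\alpha(x)=\prod_{j=1}^{2g}\alpha_j(\det x_j).\]

\begin{lema}\label{kummer}
$\displaystyle\#^{\kappa_c}X_a=\frac1{(q-1)^{2g}}\cdot\frac1A\sum_{I\in\Pi_A}\ \sum_{x\in\hat X_I(\F_q)}\alpha(x)$.
\end{lema}
\begin{proof}
Given $\delta\in(\F_q^\times)^{2g}$, choose $\nu\in(k^\times)^{2g}$ with $\nu^n=\delta$, and put $b=\nu^{q-1}=(\psi(\delta_j))_j\in F_n^{2g}$. Multiplication by $\nu$ is a bijection from $X_a$ to the set of tuples in $\hat X_a$ with determinants $\delta$. As $\frob(\nu x)=\nu\,b\frob(x)$, it matches the fixed points of $b\frob$ with the $\F_q$-points. On the latter, $\alpha$ takes the value $\ov{\kappa_c(b)}$. The map $\delta\mapsto b$ is a surjective homomorphism, so averaging over $b$ is the same as averaging over $\delta$. This gives $\#^{\kappa_c}X_a=(q-1)^{-2g}\sum_{x\in\hat X_a(\F_q)}\alpha(x)$. By Lemma \ref{fixed}, each $x$ lies in $\hat X_I$ for exactly $A$ values of $I$.
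\end{proof}

\begin{prop}\label{frobenius}
Let $G=\GL_m(\F_q)$ and $K=\langle\alpha_1,\alpha_2^A,\alpha_3,\dots,\alpha_{2g}\rangle\subset\Theta$. Then $A|K|=|\langle a,c\rangle|$ and, for every $I\in\Pi_A$,
\[\sum_{x\in\hat X_I(\F_q)}\alpha(x)=\sum_{\chi}\left(\frac{|G|}{\chi(1)}\right)^{A(2g-1)}\prod_{i=1}^A\chi(z|_{I_i}),\]
where $\chi$ runs over the irreducible characters of $G$ fixed by $K$.
\end{prop}
\begin{proof}
The order of $K$ is that of $(Ac_1,c_2,\dots,c_{2g})\in\Gamma$. Multiplying the first coordinate by $A$ is an endomorphism of $\Gamma$ with kernel $\langle a\rangle$. So $|K|$ is the order of $c$ in $\Gamma/\langle a\rangle$, which is the first claim.

For the second, use coordinates to view all blocks as elements of $G$. Let $L_i:V_{i+1}\to V_i$ be the blocks of $x_1$. Let $N_i$ and $Q_i$ be the diagonal blocks of $x_2$ and of $Q=[x_3,x_4]\cdots[x_{2g-1},x_{2g}]z$. The equation $\pi(x)z=1$ is equivalent to $x_2=Qx_1x_2x_1^{-1}$, that is, to
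\[N_i=Q_iL_iN_{i+1}L_i^{-1}\qquad(i\in\Z/A\Z).\]
Put $\gamma_i=L_1\cdots L_{i-1}$ for $1\leq i\leq A$. Then $\gamma_1=1$, and choosing $L_1,\dots,L_{A-1}$ is the same as choosing $\gamma_2,\dots,\gamma_A\in G$. Fix such a choice, and conjugate $x$ and $z$ by $\diag(\gamma_1,\dots,\gamma_A)$. This preserves $\alpha(x)$, replaces $z|_{I_i}$ by $\gamma_iz|_{I_i}\gamma_i^{-1}$, and makes $L_1=\dots=L_{A-1}=1$. The equations become
\[N_{i+1}=Q_i^{-1}N_i\quad(1\leq i<A),\qquad Q_1\cdots Q_A\,[L_A,N_1]=1.\]
The first $A-1$ of them only determine $N_2,\dots,N_A$. So we are left with the last equation, whose unknowns are $L_A$, $N_1$ and the blocks of $x_3,\dots,x_{2g}$.

We have $\det x_1=\pm\det L_A$ and $\det Q_i=z_{I_i}$. The $\alpha_j$ are trivial on $-1$ and on the $z_{I_i}$, which are $n$-th powers. Hence
\[\alpha_1(\det x_1)\,\alpha_2(\det x_2)=\alpha_1(\det L_A)\,\alpha_2^A(\det N_1).\]
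Summing over the unknowns and over $\gamma_2,\dots,\gamma_A$, we find that $\sum_x\alpha(x)$ is the coefficient of the identity in
\[\Sigma=\Omega(\alpha_1,\alpha_2^A)\cdot\prod_{j=2}^g\Omega(\alpha_{2j-1},\alpha_{2j})^A\cdot z|_{I_1}\cdot\prod_{i=2}^A\Bigl(\sum_{\gamma\in G}\gamma\,z|_{I_i}\gamma^{-1}\Bigr)\in\C[G].\]
The order of the factors is immaterial, since all except $z|_{I_1}$ are central. This coefficient equals $|G|^{-1}\sum_\chi\chi(1)\chi(\Sigma)$, summed over all irreducible characters. By Lemma \ref{handle}, only those fixed by $K$ contribute. The $i$-th factor of the last product acts by $|G|\chi(z|_{I_i})/\chi(1)$. So the total exponent of $|G|/\chi(1)$ is $-1+2+2A(g-1)+(A-1)=A(2g-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

Choose a diagonal $z\in\mcC$. Let $R\subset\C$ be generated by all $n$-th roots of $-1,z_1,\dots,z_n$, together with the inverses of $n$, of $z_i-z_j$ for $i\neq j$, and of $z_J-1$ for $J$ non-empty and proper. Then $\omega\in R$, and every $\phi:R\to\F_q$ puts us in the situation of Section \ref{sec:count}.

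The equations of $X_I$ define an affine $R$-scheme. Let $\mcX$ be the disjoint union of these schemes over the $I$ with $1\in I_1$, and put $\mcY=\operatorname{Spec}\mathcal O(\mcX)^T$. The invariants of a split torus are the degree zero part of a grading, so they are finitely generated and commute with base change. By Lemma \ref{fixed}, the variety underlying $\mcY_\C$ is $\mcM^a$, and $\mcY_\phi(\ov\F_q)$ is the set of orbits $X_a/T$. These orbits are free. By Lang's theorem for $T$, each orbit that is stable under $b\frob$ contains exactly $(q-1)^{n-1}$ fixed points. Thus
\[\#^{\kappa_c}\mcY_\phi=(q-1)^{1-n}\,\#^{\kappa_c}X_a.\]

Put $s=|\langle a,c\rangle|$ and apply Lemma \ref{kummer} and Proposition \ref{frobenius}. Only the characters $\chi_\Lambda$ contribute, and Theorem \ref{green}(2) gives
\[\left(\frac{|G|}{\chi_\Lambda(1)}\right)^{A}=(-1)^nq^{\frac{n^2}{2A}}\prod_\theta\mcH_{\Lambda(\theta)'}(q)^A.\]
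By Proposition \ref{log} with $y_\lambda=\mcH_{\lambda'}(q)^{2g-1}$, and then by Lemma \ref{shift},
\[\#^{\kappa_c}\mcY_\phi=\sum_\tau\check C_{s,\tau}\frac{\left((-1)^nq^{\frac{n^2}{2A}}\mcH_{\tau'}(q)\right)^{2g-1}}{(q-1)^{2g+n-2}}=q^{-F(a)}P_s(q).\]
This expression is a polynomial in $q$. Indeed, if $\check C_{s,\tau}\neq0$, then $A$ divides every $m_\lambda$. So $q^{n^2/2A}\mcH_{\tau'}=(q^{m^2/2}\mcH_{\sigma'})^A$ for a type $\sigma$ of size $m$. By the definition of $\mcH$, this is a polynomial divisible by $(q-1)^n$, and $n(2g-1)\geq2g+n-2$. Theorem \ref{katz} now finishes the proof.\qed

\section{Stringy E-polynomials and mirror symmetry}\label{sec:stringy}

From now on $n=de$. Only the group structure of $\Gamma$ is needed. We use that $\operatorname{Aut}(\Gamma)$ preserves $\Gamma_d$ and $\Gamma_e$, and is transitive on the elements of any given order.

\subsection{The contribution of a sector}

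Let $\mcD$ be the $F_d$-discrete torsion with parameter $\ell$, so that $r=\gcd(\ell,d)$. Let $a=ea'\in\Gamma_d$. By \eqref{eq:torsion}, the characters of $\Gamma$ that extend $\xi_a$ are the $\kappa_c$ with $c\in\ell a'+d\Gamma$. Theorem \ref{key} and \eqref{eq:moebius} give
\begin{equation}\label{eq:sector}
E(\mcM^a/\Gamma_d,\mcL_{\mcD,a})(uv)^{F(a)}=\sum_{c\in\ell a'+d\Gamma}P_{|\langle a,c\rangle|}(uv)=\sum_\tau W_\tau(uv)\sum_{s\mid n}C_{s,\tau}\,N(a,s),
\end{equation}
where $N(a,s)$ is the number of $c\in\ell a'+d\Gamma$ such that $|\langle a,c\rangle|$ divides $s$.

\begin{lema}\label{pairs}
Let $a\in\Gamma_d$ have order $A$ and let $s\mid n$. Put
\[f=\frac{s}{\gcd(s,e)}=\frac{d}{\gcd(d,\frac ns)},\qquad\Delta=\gcd\Bigl(s,\frac ns,d,e,r\Bigr).\]
Then $N(a,s)=s^{2g}f^{-1}\lcm(A,f)^{1-2g}$ if $A\mid f\Delta$, and $N(a,s)=0$ otherwise.
\end{lema}
\begin{proof}
Both expressions for $f$ equal $ds/\gcd(ds,n)$. We may assume that $a'=(d/A,0,\dots,0)$. The order of $\langle a,c\rangle$ divides $s$ if and only if $A\mid s$ and $\frac sAc\in\langle a\rangle$. The last condition means that $sc_1=0$ and $\frac sAc_j=0$ for $j>1$.

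Assume that $A\mid s$. For $j>1$, the coordinate $c_j$ ranges over the cyclic group $d\Z/n\Z$ of order $e$. The number of its admissible values is
\[\gcd\Bigl(\frac sA,e\Bigr)=\gcd\Bigl(\frac sA,\frac sf\Bigr)=\frac{s}{\lcm(A,f)}.\]
The first coordinate must satisfy $c_1\equiv0\pmod{n/s}$ and $c_1\equiv\ell d/A\pmod d$. These congruences are compatible if and only if $\gcd(d,n/s)=d/f$ divides $\ell d/A$, that is, $A\mid\ell f$. They then have $\gcd(s,e)=s/f$ solutions. It remains to note that the three conditions $A\mid s$, $A\mid d$ and $A\mid\ell f$ together say that $A$ divides $f\gcd(s/f,d/f,\ell)=f\Delta$.
\end{proof}

\subsection{The sum over all sectors}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:sector}, we must show that $\sum_{a\in\Gamma_d}N(a,s)=s^{2g}\Phi_g(n,d,s,r)$. For $A\mid d$, the group $\Gamma_d$ has $J(A)=A^{2g}\prod_{p\mid A}(1-p^{-2g})$ elements of order $A$. As $f\Delta\mid d$, Lemma \ref{pairs} gives
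\[s^{-2g}\sum_{a\in\Gamma_d}N(a,s)=\sum_{A\mid f\Delta}\frac{J(A)}{f\,\lcm(A,f)^{2g-1}}.\]
The right-hand side factors over the primes, so we may take $f$ and $\Delta$ to be powers of a prime $p$. The terms with $A\mid f$ add up to $f^{-2g}\sum_{A\mid f}J(A)=1$. For $1\leq i\leq v_p(\Delta)$, the term $A=fp^i$ equals $(1-p^{-2g})p^i$. The total is
\[1+(1-p^{-2g})\sum_{i=1}^{v_p(\Delta)}p^i=\frac{(p-p^{1-2g})p^{v_p(\Delta)}+p^{1-2g}-1}{p-1},\]
which is the factor at $p$ in \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mirror}]
The formula depends on $d$ and $\mcD$ only through $\gcd(d,e,r)$. The image of $\mcD$ in $F_{\gcd(d,e)}$ has order $\gcd(d,e)/\gcd(d,e,r)$. So the hypothesis says that $\gcd(d,e,r)$ is the same on both sides.
\end{proof}

\subsection{Isotypic parts}

\begin{proof}[Proof of Theorem \ref{isotypic}]
Let $\ell\in\Z/n\Z$ be the parameter of $\mcD$, so that $\xi_b=\kappa_{\ell b}$ for all $b\in\Gamma$. Write $\xi=\kappa_c$; then $c$ has the same order as $a$. By Theorem \ref{key},
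\[E_{st}^\mcD(\MB{\SL_n/F_d})_\xi=\sum_{b\in\Gamma_d}P_{|\langle b,\ell b+c\rangle|}(uv)=\sum_{b\in\Gamma_d}P_{|\langle b,c\rangle|}(uv).\]
The characters of $\Gamma$ that agree with $\xi_a$ on $\Gamma_e$ are the $\kappa_{\ell a+b}$ with $b\in\Gamma_d$. Therefore
\[E(\mcM^a/\Gamma_e,\mcL_{\mcD,a})(uv)^{F(a)}=\sum_{b\in\Gamma_d}P_{|\langle a,\ell a+b\rangle|}(uv)=\sum_{b\in\Gamma_d}P_{|\langle b,a\rangle|}(uv).\]
An automorphism of $\Gamma$ taking $c$ to $a$ matches the two sums term by term.
\end{proof}

\begin{rmk}
As a check, take $n=2$ and $g=1$. Then $P_1=q^2+q+1$ and $P_2=q$, and Theorem \ref{key} gives $E(\mcM)=P_1+3P_2=q^2+4q+1$ with $q=uv$. This agrees with the classical description of $\mcM$ as a smooth cubic surface minus a triangle of lines. For $\SL_2$ the three copies of $P_2$ come from the pairs $(0,c)$ with $c\neq0$. For $\PGL_2$ without discrete torsion they come from the pairs $(a,0)$ with $a\neq0$.
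\end{rmk}

\end{document}
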